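\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tabularx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\tri}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Fitt}{Fitt}
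\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Selmer modules at odd supersingular primes]{The Selmer modules of elliptic curves at odd supersingular primes, up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At an odd supersingular prime, the Iwasawa main conjecture describes the characteristic ideals of the $\sharp/\flat$ Selmer groups of an elliptic curve by modular symbols. For every curve over $\Q$ without complex multiplication, we describe the modules themselves, and also the classical and the fine Selmer group. The description involves one choice of sign, which corresponds to Tate duality.
\end{abstract}

\maketitle

\section{Introduction}

The main conjecture of Iwasawa theory computes a determinant. Let $E/\Q$ be an elliptic curve, $p$ an odd prime, and $\Lambda$ the Iwasawa algebra of the cyclotomic $\Z_p$-extension $\Q_\infty$. The conjecture says that a presentation matrix of a dual Selmer group has as its determinant a $p$-adic $L$-function, which is built from modular symbols. One would like the modular symbols to give the matrix. This asks for much more: since $\Lambda$ has dimension two, neither the pseudo-isomorphism class nor the list of all Fitting ideals determines a $\Lambda$-module.

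At ordinary primes, the main conjecture is in many cases a theorem of Kato \cite{kato} and Skinner--Urban \cite{SU}. Kurihara \cite{kurihara1,kurihara2} showed how to see past the determinant, using derivatives of modular elements at auxiliary primes. Under hypotheses that include the main conjecture and $\mu=0$, he obtained the higher Fitting ideals in non-self-dual situations, and the structure of the Selmer group of $E$ over $\Q$. Sakamoto \cite{sakamoto} and C.-H. Kim \cite{kim} extended the results over $\Q$, the latter to every reduction type. Kolyvagin and Stark systems \cite{MR,BSS} describe higher Fitting ideals in terms of cohomology classes.

At supersingular primes, the objects are the functions $L^\sharp,L^\flat\in\Lambda$ and the dual Selmer groups $\X^\sharp,\X^\flat$ of Pollack \cite{pollack}, Kobayashi \cite{kobayashi} and Sprung \cite{sprung12}. Pollack and Rubin \cite{PR} treated curves with complex multiplication (CM). The main theorem of \cite{sprung16}, which extends work of Wan \cite{wan} for $a_p=0$, is the equality $\Char(\X^\bullet)=(L^\bullet)$ for curves of square-free conductor. For complete proofs see Burungale--Skinner--Tian--Wan \cite{BSTW} when $a_p=0$ and Castella--Liu--Wan \cite{CLW} in general, and for other conductors see Fouquet--Wan \cite{FW}. All of these results concern characteristic ideals.

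Our aim is to determine $\X^\bullet$ up to isomorphism. In subsection \ref{sub:matrices} we define a set $\cP$ of limits of Kolyvagin primes. To each finite $I\subset\cP$ we attach a derivative $\delta_I^\bullet$ of the signed $p$-adic $L$-function, with $\delta^\bullet_\emptyset=L^\bullet$. For each finite $J\subset\cP$, the closed formula \eqref{eq:M} turns the derivatives \emph{of order at most three} into a $J\times J$ matrix $M_J$ over the fraction field $Q$ of $\Lambda$. The formula uses three auxiliary elements of $\cP$, called a frame, and one square root. Whether three elements form a frame depends only on the $\delta_I$, so no Selmer group enters the construction.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve without CM, of any conductor, and let $p>2$ be a prime of good supersingular reduction. Choose $\bullet\in\{\sharp,\flat\}$ with $L^\bullet\ne0$. Every finite $J\subset\cP$ has a frame. There is a finite $J_0\subset\cP$ such that for every finite $J\supset J_0$, every frame, and one of the two square roots,
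\[
\X^\bullet\;\cong\;\Lambda^J\big/\{v\in\Lambda^J: M_Jv\in\Lambda^J\}
\]
as $\Lambda$-modules. The module of relations on the right is free of rank $|J|$.
\end{theorem}

The proof does not use the main conjecture. It needs no hypothesis on $\mu$-invariants, Tamagawa numbers or the image of Galois. For square-free conductor, the theorem of \cite{sprung16} says that the determinant of the module of relations is $L^\bullet$, while Theorem \ref{thm:main} gives the relations themselves. To our knowledge, no earlier result describes the isomorphism class of $\X^\bullet$ by $L$-values.

Using both signs, we obtain a second matrix $M_J'$. It gives access to the dual $\X$ of the classical Selmer group $\Sel_{p^\infty}(E/\Q_\infty)$, which has rank one, and to the dual $\X^0$ of the fine Selmer group.

\begin{theorem}\label{thm:classical}
In the situation of Theorem \ref{thm:main}, the matrix $\Delta=M_J-M'_J$ has rank one, and
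\[
\X\cong\Lambda^J\big/\{v: M_Jv\in\Lambda^J,\ \Delta v=0\},\qquad
\X^0\cong\Lambda^J\big/\{v: M_Jv\in\Lambda^J+\Delta Q^J\}.
\]
The other square root gives the same two modules with the Galois action inverted.
\end{theorem}

The main conjecture supplies a simple test for $J$, and a simpler presentation. Let $I_i(M)$ be the $\Lambda$-module generated by the $i\times i$ minors of $M$.

\begin{corollary}\label{cor:presentation}
Assume that $E$ has square-free conductor, and take $m=0$ in subsection \ref{sub:matrices}, as we may. Suppose that $\delta_J^\bullet\in\Lambda^\times$. Then $M_J^{-1}$ has entries in $\Lambda$ and determinant $L^\bullet/\delta^\bullet_J$, and for one of the two square roots
\[
\X^\bullet\cong\Lambda^J/M_J^{-1}\Lambda^J.
\]
For either root, $\Fitt_i(\X^\bullet)=L^\bullet I_i(M_J)$ for $0\le i\le|J|$. If $p$ divides no Tamagawa number of $E$, then such a $J$ exists, with $|J|=\dim_{\F_p}\Sel(\Q,E[p])$.
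\end{corollary}

Three things are not proved here. We do not treat CM curves, and we obtain no new case of the equality $\Char(\X^\bullet)=(L^\bullet)$. We also do not single out the correct square root analytically. The other root transposes the matrix. In Theorem \ref{thm:main} it gives the Selmer module of the Tate dual local condition, with the Galois action inverted. A matrix and its transpose have the same Smith form at each height one prime, so the choice does not affect the pseudo-isomorphism class.

The proof passes through an arithmetic matrix $S$. For $j\in\cP$ there is a normalized cohomology class ramified at $j$, and $S_{ij}$ is its value on the Frobenius at $i$. Global duality shows that the denominators of $S$ give $\X^\bullet$. Kato's Euler system shows that the principal minors of $S$ are the ratios $\delta^\bullet_I/L^\bullet$. The difficulty is that principal minors do not determine a matrix in general, and that the self-duality of $E$ ties each row of $S$ to the corresponding column. We overcome it by adjoining three primes which make the reconstruction rigid, and which can be recognized from the minors alone.

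Several ingredients come from elsewhere. The $\delta_I$ are $\Lambda$-adic versions of Kurihara's numbers. Limits of primes along an ultrafilter are due to Sweeting \cite{sweeting}. Determinantal Kolyvagin systems go back to Howard \cite[Appendix B]{MR}, and skew-Hermitian presentations of Selmer groups to Mazur and Rubin \cite{organizing}. Recovering a matrix from its principal minors is a classical problem \cite{loewy}, and our use of triple products follows Bargmann \cite{bargmann}.

\medskip
\noindent
\begin{tabularx}{\textwidth}{|c|X|}
\multicolumn{2}{l}{\it Notation used throughout}\\
\hline
$E,N,p$ & as in Theorem \ref{thm:main}, with $N$ the conductor; we fix $\overline\Q\subset\mathbb{C}$ and $\overline\Q\subset\overline\Q_p$\\
$f,\Omega,T$ & the newform, the real N\'eron period and the $p$-adic Tate module of $E$\\
$\Gamma,\gamma$ & $\Gal(\Q_\infty/\Q)$ and a topological generator\\
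$\Lambda,\gm,Q$ & $\Z_p[[\Gamma]]$, its maximal ideal and its fraction field\\
$\iota$ & the involution $\gamma\mapsto\gamma^{-1}$\\
$\omega_h,\Phi_h,R_k$ & $\gamma^{p^h}-1$, \ $\omega_h/\omega_{h-1}$, \ $\Lambda/(p^k,\omega_k)$\\
$\T,T_R$ & $T\otimes\Lambda$, where $G_\Q$ acts on $\Lambda$ by the inverse of the tautological character; $\T\otimes_\Lambda R$\\
$H_p$ & $H^1(\Q_p,\T)$\\
$G(\psi)$ & the Gauss sum of a Dirichlet character $\psi$\\
\hline
\end{tabularx}

\section{The main conjecture and its refinement}

Subsection \ref{sub:signed} recalls the $\sharp/\flat$ theory. Subsection \ref{sub:matrices} defines the analytic matrix $M$ and the algebraic matrix $S$, which are compared in section \ref{sec:connecting}.

\subsection{The $\sharp/\flat$ main conjecture}\label{sub:signed}\

\textbf{The analytic side.}
Call a sequence $\theta_h\in\Lambda/\omega_h$ $(h\ge0)$ a \emph{queue} if
\begin{equation}\label{eq:queue}
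\theta_{h+1}\equiv a_p\theta_h-\Phi_h\theta_{h-1}\pmod{\omega_h}\qquad(h\ge1).
\end{equation}
The following is a form of the construction in \cite[\S5]{sprung12}.

\begin{lemma}
Every queue lifts uniquely to a sequence $\tilde\theta_h\in\Lambda$ for which \eqref{eq:queue} is an equality.
\end{lemma}

\begin{proof}
For arbitrary lifts, the left side minus the right side is some $\omega_h\epsilon_h$. Adding $\omega_hg_h$ to the lifts removes this error exactly when $g_{h-1}=a_pg_h-\Phi_{h+1}g_{h+1}-\epsilon_h$ for all $h\geq1$. Since $a_p$ and $\Phi_{h+1}$ lie in $\gm$, this is the fixed point equation of a contraction.
\end{proof}

We put $\theta^\sharp=\tilde\theta_1$ and $\theta^\flat=\tilde\theta_0$. The modular symbols
\[
[x]=\frac{\pi i}{\Omega}\Big(\int_{i\infty}^{x}f(z)\,dz+\int_{i\infty}^{-x}f(z)\,dz\Big)\qquad(x\in\Q)
\]
are $p$-integral, as $E[p]$ is irreducible and $p\nmid 2N$. For $n$ prime to $p$, let
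\[
\Theta_{n,h}=\sum_{a\in(\Z/np^{h+1})^\times}\Big[\frac{a}{np^{h+1}}\Big]\sigma_a\ \in(\Lambda/\omega_h)[(\Z/n)^\times],
\]
where $\sigma_a$ raises roots of unity to the $a$th power. By the Hecke relation at $p$, each coefficient is a queue. We obtain $L_n^\sharp,L_n^\flat\in\Lambda[(\Z/n)^\times]$. For $n=1$ these are, up to sign, the functions $L^\sharp$ and $L^\flat$. At least one is nonzero \cite[Proposition 6.14]{sprung12}. We fix $\bullet$ with $L^\bullet\ne0$, write $\circ$ for the other sign, and let $\star$ denote either sign.

\textbf{The algebraic side.}
The $G_{\Q_p}$-module $E[p]$ is absolutely irreducible. Its image has order prime to $p$, and inertia acts through a nonsplit Cartan subgroup \cite[\S1.11]{serre}. Hence $H_p$ is free of rank two, and $H^1(\Q_p,T_R)=H_p\otimes R$ for every quotient $R$ of $\Lambda$.

Let $\Q_{p,h}$ be the $h$th local layer, and let $d$ be the generator of $\widehat E(\Q_p)$ with $\log d=p/(p+1-a_p)$. The traces of the points of \cite[\S8]{kobayashi} and \cite[\S2]{sprung12} are points $d_h\in\widehat E(\Q_{p,h})$ such that
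\begin{equation}\label{eq:points}
\begin{gathered}
d_0=(a_p-2)d,\qquad \Tr d_1=\big(a_p(a_p-2)-(p-1)\big)d,\qquad \Tr d_{h+1}=a_pd_h-d_{h-1}\ \ (h\ge1),\\
\textstyle\sum_\sigma\eta(\sigma)\log d_h^\sigma=G(\eta)\quad\text{for characters $\eta$ of $\Gamma$ of conductor $p^{h+1}$, $h\ge1$}.
\end{gathered}
\end{equation}
Their conjugates generate the points of $\widehat E$ in the tower. For $\xi\in H_p$, the Tate pairings $P_h(\xi)=\sum_\sigma(d_h^\sigma,\xi)\sigma$ form a queue, and $\Col^\star(\xi)$ is its $\star$-component. By \eqref{eq:points}, $\Col^\star$ is surjective, and its kernel maps onto $E(\Q_p)/p\subset H^1(\Q_p,E[p])$.

Over $\Q_\infty$, the Kummer condition is zero away from $p$ and is everything at $p$ \cite{CG}. It follows that $\Col^\sharp$ and $\Col^\flat$ have no common kernel. Local duality gives a map $H_p\to\X$, where Pontryagin duals carry the contragredient action. For a subspace $\cL\subset H_p\otimes Q$, put
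\[
\X_\cL=\X/\operatorname{image}(\cL\cap H_p).
\]
The zero subspace gives $\X$, the line $\cL^\bullet=\ker\Col^\bullet$ gives $\X^\bullet$, and the whole space gives $\X^0$.

By \cite[Theorem 12.4]{kato}, $\X^0$ is torsion, and $H^1(\Z[1/Np],\T)$ is torsion-free of rank one. The latter contains Kato's zeta element $z$, which satisfies $\Col^\star(z)=L^\star$ \cite[\S6]{sprung12}. We omit $\loc_p$ from the notation when applying a Coleman map.

\textbf{The main conjecture.} We use the next theorem only for Corollary \ref{cor:presentation}.

\begin{theorem}[\cite{sprung16,BSTW,CLW}]\label{thm:IMC}
If $N$ is square-free, then $\Char(\X^\bullet)=(L^\bullet)$.
\end{theorem}

\subsection{The two matrices}\label{sub:matrices}

Let $K=\Q(\mu_{p^\infty},p^{1/p^\infty})$. By Serre's open image theorem \cite{serre}, and because $K/\Q$ is metabelian, $G_K$ has open image in $\mathrm{SL}(T)$. So we can fix $\tau\in G_K$, an integer $m\ge0$ and a basis $e_1,e_2$ of $T$ with
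\[
\tau e_1=e_1,\qquad \tau e_2=e_2+p^me_1 .
\]
If $N$ is square-free, then $E[p]$ is ramified at some $q\mid N$ by level lowering \cite{ribet}, and inertia at $q$ provides a $\tau$ with $m=0$.

Let $F_k=\Q(E[p^k],\mu_{p^{k+1}},p^{1/p^k})$. Let $\cP_k$ be the set of primes $\ell\nmid Np$ whose Frobenius in $\Gal(F_k/\Q)$ is conjugate to $\tau$. For $\ell\in\cP_k$, the group $G_\ell=(\Z/\ell)^\times\otimes\Z/p^k$ is cyclic of order $p^k$, and $p$ is trivial in it. Fix an isomorphism $\log_\ell:G_\ell\to\Z/p^k$.

Fix a nonprincipal ultrafilter $\cU$ on the positive integers. ``For most $k$'' means for all $k$ in a member of $\cU$. Let $\cP=\prod_\cU\cP_k$. Thus an element $j\in\cP$ is a sequence of primes $j(k)\in\cP_k$, and two sequences are identified if they agree for most $k$.

\textbf{The analytic side.}
For a square-free product $n$ of primes in $\cP_k$, write $L_n^\star=\sum_{a\in(\Z/n)^\times}L^\star_{n,a}\sigma_a$ with $L^\star_{n,a}\in\Lambda$. For such $n$, and for finite $I\subset\cP$, put
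\[
\delta_n^\star=\sum_a L^\star_{n,a}\prod_{\ell\mid n}\log_\ell(a)\in R_k,
\qquad
\delta_I^\star=p^{-m|I|}\lim_{\cU}\delta^\star_{\prod_{i\in I}i(k)}\in Q .
\]
The limit exists because $\Lambda$ is compact. Put $\rho_I=\delta^\bullet_I/L^\bullet$. For distinct $i,j,l\in\cP$, let
\begin{equation}\label{eq:AB}
A_{ij}=\rho_i\rho_j-\rho_{ij},\qquad
B_{ijl}=\rho_{ijl}-\rho_i\rho_{jl}-\rho_j\rho_{il}-\rho_l\rho_{ij}+2\rho_i\rho_j\rho_l .
\end{equation}

\begin{definition}\label{def:frame}
A \emph{frame} for a finite set $J\subset\cP$ is a triple $(a,b,c)$ of distinct elements of $\cP\setminus J$ such that:
\begin{enumerate}
\item[(F1)] $A_{ai}\in\Lambda$ for all $i\in\cP\setminus\{a\}$, and $A_{aj}\in\Lambda^\times$ for $j\in J$;
\item[(F2)] $L^\sharp\delta^\flat_i=L^\flat\delta_i^\sharp$ for $i=a,b,c$;
\item[(F3)] $B_{abc}=0$ and $A_{ab}A_{bc}A_{ac}\ne0$;
\item[(F4)] $B_{acj}^2=4A_{ac}A_{aj}A_{cj}\ne0$ for $j\in J$;
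\item[(F5)] $w_i^+w_j^-\ne w_j^+w_i^-$ for distinct $i,j\in J$, where $r$ is a square root of $-A_{ab}A_{bc}A_{ac}$ and
\[
w_j^\pm=\frac{B_{abj}}2\pm\frac{A_{ab}A_{ac}A_{aj}B_{bcj}}{r\,B_{acj}} .
\]
\end{enumerate}
Given a frame and a root $r$, the matrix $M_J$ has the entries
\begin{equation}\label{eq:M}
M_{ii}=\rho_i,\qquad
M_{ij}=\frac{A_{ab}A_{ai}A_{aj}B_{bij}-w_j^+w_i^-B_{aij}}{A_{aj}\,(w_i^+w_j^--w_j^+w_i^-)}\qquad(i\ne j).
\end{equation}
Choose $\varepsilon=\pm1$ with $L^\bullet+\varepsilon L^\circ\ne0$. The matrix $M_J'$ is given by the same formulas, frame and root, with $\rho_I$ replaced by $(\delta_I^\bullet+\varepsilon\delta_I^\circ)/(L^\bullet+\varepsilon L^\circ)$.
\end{definition}

Proposition \ref{prop:recover} will show that $r\in Q$ and that $M_J'$ is well defined.

\textbf{The algebraic side.}
Let $J\subset\cP$ be finite, and let $G_{J,k}$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$ and the $j(k)$ for $j\in J$. Put
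\[
\cH_J=\varprojlim_R\ \prod\nolimits_\cU H^1(G_{J,k},T_R),
\]
where $R$ runs over the finite quotients of $\Lambda$. For fixed $R$, the cohomology groups have bounded order, so their ultraproduct is finite. Exact sequences therefore survive both limits. We have $\cH_\emptyset=H^1(\Z[1/Np],\T)$, and $\cH_J\subset\cH_{J'}$ when $J\subset J'$.

For $\ell\in\cP_k$, choose a decomposition group and two elements in it: a Frobenius $\phi_\ell$ that acts as $\tau$ on $F_k$ and is trivial in $G_\ell$, and an inertia element $s_\ell$ with $\log_\ell(s_\ell)=1$. Let $R$ be a quotient of $R_k$. For a cocycle $\xi$ with values in $T_R$, put
\[
x_\ell(\xi)=\text{the $e_1$-coordinate of }\xi(s_\ell),\qquad
y_\ell(\xi)=\text{the $e_2$-coordinate of }\xi(\phi_\ell).
\]
These depend only on the class of $\xi$. In the limit we obtain maps $x_j,y_j:\cH_J\to\Lambda$ for all $j\in\cP$, and we write $x_J,y_J$ for the resulting maps to $\Lambda^J$. A change of decomposition groups acts through the centralizer of $\tau$, so it multiplies $x_j$ and $y_j$ by the same unit. This will affect nothing, and we choose the decomposition groups as convenient whenever we introduce a new element of $\cP$.

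\begin{proposition}\label{prop:duality}
\begin{enumerate}
\item[(a)] The kernel of $x_j$ on $\cH_J$ is $\cH_{J\setminus\{j\}}$. There are elements $\beta_j\in\X$ $(j\in\cP)$ such that
\[
\cH_J\xrightarrow{(\loc_p,\,x_J)}H_p\oplus\Lambda^J\longrightarrow\X
\]
is exact, where the $j$th basis vector of $\Lambda^J$ maps to $\beta_j$.
\item[(b)] There are units $u_j\in\Z_p^\times$ and a nondegenerate $\iota$-Hermitian pairing $(\ ,\ )_p$ on $H_p$ such that for all $\xi,\xi'\in\cH_J$,
\[
(\xi,\xi')_p+\sum_{j\in J}u_j\big(x_j(\xi)\,\iota y_j(\xi')+y_j(\xi)\,\iota x_j(\xi')\big)=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Evaluation at $s_\ell$ identifies $H^1(\Q_\ell,T_R)/H^1_{\mathrm{ur}}$ with $T_R^{\tau=1}$, and $\varprojlim_R T_R^{\tau=1}=\Lambda e_1$. This gives the first claim. By Poitou--Tate duality \cite[Theorem 1.7.3]{rubin}, the image of $H^1(G_{J,k},T_R)$ in $H^1(\Q_p,T_R)\oplus\bigoplus_jT_R^{\tau=1}$ is the annihilator of the group of classes in $H^1(\Z[1/Np],T_R^\vee(1))$ that vanish at the primes dividing $N$. The direct limit of these groups over $R$ is $\Sel_{p^\infty}(E/\Q_\infty)$, and we pass to the limit. Up to a trivialization of the roots of unity, $\beta_j$ sends a Selmer class $t$ to the value of $t(\phi_{j(k)})$ on $e_1$, for most $k$.

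(b) The Weil pairing extends to a sesquilinear pairing $\T\times\T\to\Lambda(1)$. The local invariants of a cup product of global classes add up to zero. A prime $q\mid N$ contributes nothing in the limit, as $H^1(\Q_q,\T)$ is torsion. At $\ell\in\cP_k$, the invariant modulo $(p^k,\omega_k)$ is $(\xi(s_\ell),\xi'(\phi_\ell))-(\xi(\phi_\ell),\xi'(s_\ell))$, times a unit of $\Z/p^k$ that is independent of $\xi$ and $\xi'$. The formula follows because the Weil pairing is alternating.
\end{proof}

By (a) and Kato's theorem, $\cH_J$ is finitely generated and torsion-free, and $x_J:\cH_J\otimes Q\to Q^J$ is surjective with kernel $Qz$. Call a line $\cL\subset H_p\otimes Q$ \emph{admissible} if it does not contain $\loc_pz$. The lines $\cL^\bullet$ and $\cL'=\ker(\Col^\bullet+\varepsilon\Col^\circ)$ are admissible and distinct. By (b), $Q\loc_pz$ is its own orthogonal complement. So if $\cL$ is admissible, then so is $\cL^\perp$.

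\begin{definition}
For admissible $\cL$ and $j\in\cP$, let $\xi_j^\cL\in\cH_{\{j\}}\otimes Q$ be the unique element with $x_j(\xi_j^\cL)=1$ and $\loc_p\xi_j^\cL\in\cL$. Put
\[
S^\cL_{ij}=y_i(\xi_j^\cL)\in Q\qquad(i,j\in\cP).
\]
We write $S_J^\cL$ for the principal submatrix indexed by $J$.
\end{definition}

Proposition \ref{prop:duality}(b), applied to $\xi_i^\cL$ and $\xi_j^{\cL^\perp}$, gives
\begin{equation}\label{eq:skew}
u_jS^\cL_{ji}=-u_i\,\iota\big(S_{ij}^{\cL^\perp}\big).
\end{equation}

\section{Connecting the two matrices}\label{sec:connecting}

\subsection{Choosing primes}

We first fix $g_0\in G_K$ that acts on $T$ as $-1$. To find it, note that $-1$ lies in the image of inertia modulo $p$, hence in the image of $G_\Q$ on $T$ by taking $p$-power powers. It has determinant one, and $K/\Q(\mu_{p^\infty})$ is pro-$p$, so it lies in the image of $G_K$.

\begin{lemma}\label{lem:cheb}
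Let $R$ be a quotient of $R_k$, and let $H\subset H^1(\Q,T_R)$ be a finite submodule.
\begin{enumerate}
\item[(a)] If $0\ne\xi\in H$, then $y_\ell(\xi)\ne0$ for infinitely many $\ell\in\cP_k$.
\item[(b)] If $R$ is $R_k$ or $\F_p$, then every $R$-linear map $H\to R$ equals $y_\ell$ for infinitely many $\ell\in\cP_k$, with suitable decomposition groups.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue as in \cite[\S3.6]{MR}. The element $g_0$ is central in $\Gal(F_k/\Q)$ and acts on $T_R$ as $-1$. So $H^1(F_k/\Q,T_R)=0$, and restriction to $G_{F_k}$ is injective on $H$.

The image of the evaluation map $G_{F_k}\to\Hom_R(H,T_R)$ is a $G_\Q$-stable subgroup. Since $E[p]$ is absolutely irreducible over $\Q_\infty$, the map $\Z_p[G_\Q]\to M_2(R)$ is surjective. The image is therefore $Ve_1\oplus Ve_2$ for an $R$-submodule $V\subset\Hom_R(H,R)$, and $V$ separates the points of $H$. As $g$ runs over $G_{F_k}$, the functionals taking $\xi$ to the $e_2$-coordinate of $\xi(g\tau)=\xi(g)+\xi(\tau)$ run over a coset of $V$. Chebotarev's theorem now gives (a). In (b) the ring $R$ is self-injective, so $V=\Hom_R(H,R)$.
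\end{proof}

\begin{proposition}\label{prop:primes}
Let $J\subset\cP$ be finite.
\begin{enumerate}
\item[(a)] Let $\lambda$ be a $\Lambda$-linear combination of $\Col^\bullet$ and the $x_j,y_j$ with $j\in J$. There is $a\in\cP\setminus J$ with $y_a=\lambda$ on $\cH_J$. If only the $x_j$ occur in $\lambda$, we can also arrange that $\beta_a=0$.
\item[(b)] The elements $\beta_j$ $(j\in\cP)$ generate $\X$.
\item[(c)] If $\xi\in\cH_J\otimes Q$ and $y_a(\xi)\in\Lambda$ for all $a\in\cP$, then $\xi\in\cH_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The same combination defines a map $H^1(G_{J,k},T_{R_k})\to R_k$. Choose $a(k)$ for it by Lemma \ref{lem:cheb}(b). If only the $x_j$ occur, then $y_{a(k)}$ vanishes on $H^1(\Z[1/Np],T_{R_k})$. The Weil pairing identifies $T_{R_k}^\vee(1)$ with $T_{R_k}$ as a Galois module, and the description of $\beta_a$ above gives $\beta_a=0$.

(b) Otherwise, by Nakayama's lemma, all $\beta_j$ vanish on some nonzero Selmer class killed by $\gm$. As $E[p]$ is irreducible, this class comes from $H^1(\Q,E[p])$. This contradicts Lemma \ref{lem:cheb}(a).

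(c) Write $\xi=\xi'/F$ with $\xi'\in\cH_J$ and $0\neq F\in\Lambda$. Then every $y_a(\xi')$ is divisible by $F$. By Lemma \ref{lem:cheb}(a), $\xi'$ has trivial image with coefficients in $T_R$ for every finite quotient $R$ of $\Lambda/F$. Now use the exact sequences
\[
0\to\Lambda/(\gm^i:F)\xrightarrow{F}\Lambda/\gm^i\to\Lambda/(\gm^i,F)\to0.
\]
The ideals $(\gm^i:F)$ form a basis of neighbourhoods of zero. Passing to the limit in cohomology gives $\xi'\in F\cH_J$.
\end{proof}

\subsection{The derivatives are the principal minors}

Let $n$ be a square-free product of primes in $\cP_k$, with $\nu(n)$ prime factors. Put $G_n=\prod_{\ell\mid n}G_\ell$, and let $\Q(n)\subset\Q(\mu_n)$ be the field with this Galois group. Put $\T_n=T\otimes\Lambda[G_n]$, with the inverse tautological action on the second factor.

\begin{theorem}[Kato]\label{thm:kato}
There are classes $z_n\in H^1(\Z[1/Npn],\T_n)$, with $z_1=z$, such that:
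\begin{enumerate}
\item[(i)] for $\ell\mid n$, the projection of $z_n$ to $\T_{n/\ell}$ is $\det(1-\phi_\ell\mid\T_{n/\ell})\,z_{n/\ell}$;
\item[(ii)] if $\psi$ is a character of $G_n\times\Gamma/\Gamma^{p^h}$ that is nontrivial on each $G_\ell$, then the component $z_{n,h}$ at the $h$th layer satisfies $\sum_\sigma\psi(\sigma)\exp^*(\sigma z_{n,h})=L_{\{p\}}(E,\psi,1)/\Omega$.
\end{enumerate}
\end{theorem}

Here $\exp^*$ is taken with respect to the N\'eron differential, and $L_{\{p\}}$ omits the Euler factor at $p$. This is \cite[Theorems 9.7 and 12.5]{kato}, normalized as in \cite[Theorem 6.1]{kataoka}. We have changed the Euler factors modulo $\ell-1$ by \cite[Lemma 9.6.1]{rubin}, which preserves (ii).

The relations in the next proposition are those of a Kolyvagin system \cite[Appendix A]{MR}. We prove them here, since $T/(\tau-1)T$ is not cyclic when $m>0$.

\begin{proposition}\label{prop:kolyvagin}
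There are classes $\kappa_I\in\cH_I\otimes Q$, for finite $I\subset\cP$, such that $\kappa_\emptyset=z$, $\Col^\star(\kappa_I)=\delta_I^\star$, and
\begin{equation}\label{eq:KS}
y_i(\kappa_I)=0,\qquad x_i(\kappa_I)=-y_i(\kappa_{I\setminus\{i\}})\qquad(i\in I).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction.} Since $g_0-1$ is invertible on $\T_n$, each class has a unique cocycle that vanishes at $g_0$. We use these cocycles, so that (i) becomes an identity of cocycles. Let
\[
C_n=R_k[X_\ell:\ell\mid n]/(X_\ell^2:\ell\mid n),\qquad X_n=\prod_{\ell\mid n}X_\ell,
\]
and let $\mathfrak a$ be the ideal generated by the $X_\ell$. Map $\Lambda[G_n]$ to $C_n$ by $\sigma\mapsto\prod_\ell(1+\log_\ell(\sigma)X_\ell)$. The factor in (i) is $1-a_\ell\sigma_\ell^{-1}+\ell\sigma_\ell^{-2}$. It maps to $(1-\sigma_\ell^{-1})^2\in\mathfrak a^2$.

By induction on $n$, the image of $z_n$ has the form $X_n\kappa_n$ for a cocycle $\kappa_n$ with values in $T_{R_k}$. Indeed $\mathfrak aX_{n/\ell}=0$ in $C_{n/\ell}$, so by (i) this image vanishes when any one $X_\ell$ is set to zero.

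\emph{The relations.} Let $\ell\mid n$, and write $\phi=\phi_\ell$, $s=s_\ell$ and $W=\T_{n/\ell}$. Since $\phi$ has infinite order in $\Gamma$, the maps $\phi-1$ and $\phi-\ell$ are injective on $W/p$ and on $W$. Hence $W/(\phi-1)W$ has no $p$-torsion. Moreover $H^1(\Q_\ell,W)$ is equal to $W/(\phi-1)W$, and by Shapiro's lemma so is $H^1(\Q_\ell,\T_n)$. The projection from the second group to the first is corestriction in a totally ramified extension of degree $p^k$. So it is multiplication by $p^k$, and it is injective. As $\det(1-\phi)$ kills $W/(\phi-1)W$, relation (i) shows that $z_n$ is locally trivial at $\ell$.

Thus there is a unique $\mu_n\in\T_n$ with $z_n(g)=(g-1)\mu_n$ for all $g$ in the decomposition group. By uniqueness, the $\mu_n$ satisfy (i) at the primes other than $\ell$. At $\ell$, relation (i) says that $\mu_n$ projects to $\adj(\phi-1)\,z_{n/\ell}(\phi)\in W$, where $\adj$ is the adjugate. For a prime $q\mid n/\ell$ we have $\mathfrak a^2X_{n/q\ell}=0$ in $C_{n/q}$. The same induction as before shows that the image of $\mu_n$ is
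\[
X_{n/\ell}(\mu'+X_\ell\mu''),\qquad\mu',\mu''\in T_{R_k},
\]
where $\mu'=\adj(\tau-1)\kappa_{n/\ell}(\phi)=-(\tau-1)\kappa_{n/\ell}(\phi)$. On this element, $s$ acts as $1-X_\ell$ and $\phi$ acts as $\tau$. Therefore
\begin{equation}\label{eq:finite}
\kappa_n(s)=(\tau-1)\kappa_{n/\ell}(\phi),\qquad \kappa_n(\phi)=(\tau-1)\mu''.
\end{equation}
In particular $x_\ell(\kappa_n)=p^my_\ell(\kappa_{n/\ell})$ and $y_\ell(\kappa_n)=0$. So \eqref{eq:KS} holds for
\[
\kappa_I=(-p^{-m})^{|I|}\lim_\cU\kappa_{\prod_{i\in I}i(k)}.
\]

\emph{The Coleman maps.} Since $p$ splits completely in $\Q(n)$, we have $H^1(\Q_p,\T_n)=H_p[G_n]$, and we apply $P_h$ and $\Col^\star$ coefficientwise. Let $\chi$ be a character of $G_n$ of conductor $n$, and let $\gamma_n\in\Gamma$ be the image of $n\in\Z_p^\times$. We claim that
\begin{equation}\label{eq:compare}
\chi(\Theta_{n,h})=G(\chi)\,\gamma_n\,\chi(P_h(z_n)).
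\end{equation}
Both sides are queues. It suffices to compare them at characters $\eta$ of conductor $p^{h+1}$ for $h\ge1$, and at the trivial character for $h=0,1$. In the first case, Birch's formula gives $G(\chi\eta)L(E,\chi^{-1}\eta^{-1},1)/\Omega$ on the left. As $\chi(p)=1$, we have $G(\chi\eta)=\eta(n)G(\chi)G(\eta)$, so the two sides agree by \eqref{eq:points} and (ii). In the second case, the Hecke relation shows that the left side is $G(\chi)L(E,\chi^{-1},1)/\Omega$ times $a_p-2$ for $h=0$, and times $a_p(a_p-2)-(p-1)$ for $h=1$. The right side has the same value by \eqref{eq:points} and (ii), because $\log d$ cancels the missing Euler factor at $p$.

The image $g_n$ of $\sum_a e^{2\pi ia/n}\sigma_a$ in the group ring of $G_n$ has coefficients in the integers of $\Q(n)$. So it lies in $\Z_p[G_n]$, and its augmentation is $(-1)^{\nu(n)}$. By \eqref{eq:compare}, the element $L_n^\star-g_n\gamma_n\Col^\star(z_n)$ of $\Lambda[G_n]$ is killed by every $\chi$ of conductor $n$. It therefore lies in the ideal generated by the norm elements of the $G_\ell$, since the quotient by that ideal has no $p$-torsion. These norm elements vanish in $C_n$ because $p$ is odd, and $\gamma_n$ maps to $1$. Comparing coefficients of $X_n$ gives $\delta^\star_n=(-1)^{\nu(n)}\Col^\star(\kappa_n)$, as required.
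\end{proof}

\begin{theorem}\label{thm:minors}
Let $\cL$ be admissible, and write $S=S^\cL$ and $\xi_j=\xi_j^\cL$. For every finite $I\subset\cP$,
\begin{equation}\label{eq:det}
\kappa_I=\det\begin{pmatrix}z&(\xi_j)_{j\in I}\\ (y_i(z))_{i\in I}&S_I\end{pmatrix},
\end{equation}
where the determinant is expanded along the first row. In particular,
\[
\det S_I^{\cL^\bullet}=\frac{\delta_I^\bullet}{L^\bullet},\qquad
\det S_I^{\cL'}=\frac{\delta_I^\bullet+\varepsilon\delta_I^\circ}{L^\bullet+\varepsilon L^\circ}.
\]
\end{theorem}

\begin{proof}
The right side of \eqref{eq:det} satisfies \eqref{eq:KS}. Indeed, applying $y_i$ produces a repeated row, and applying $x_i$ picks out a cofactor. So the differences $\epsilon_I$ of the two sides satisfy \eqref{eq:KS}, and $\epsilon_\emptyset=0$. We show that $\epsilon_I=0$ by induction on $|I|$.

By the induction hypothesis, $x_i(\epsilon_I)=0$ for all $i\in I$. So $\epsilon_I=tz$ with $t\in Q$, and $t\,y_i(z)=0$ for $i\in I$. This settles every set of size $|I|$ that contains an $i$ with $y_i(z)\ne0$.

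Suppose instead that $y_i(z)=0$ for all $i\in I$, and fix one such $i$. By Proposition \ref{prop:primes}(a), there is $a\notin I$ with $y_a=\Col^\bullet+\lambda x_i$ on $\cH_I$, where we choose $\lambda\in\{0,1\}$ so that $y_a(\xi_i^{\cL^\perp})\ne0$. Then $y_a(z)=L^\bullet\ne0$, and $S_{ia}\ne0$ by \eqref{eq:skew}. By the case already settled, $\epsilon_{(I\cup\{a\})\setminus\{j\}}=0$ for all $j\in I$. Hence \eqref{eq:KS} gives
\[
\epsilon_{I\cup\{a\}}=t'z-t\,y_a(z)\,\xi_a
\]
for some $t'\in Q$. Applying $y_i$, we find $t\,y_a(z)S_{ia}=0$, so $t=0$.

For the last two formulas, apply $\Col^\bullet$ and $\Col^\bullet+\varepsilon\Col^\circ$ to \eqref{eq:det}.
\end{proof}

\subsection{Recovering the matrix from its minors}

From now on $S=S^{\cL^\bullet}$, $S'=S^{\cL'}$ and $\xi_j=\xi_j^{\cL^\bullet}$. Put $\tri{ijl}=S_{ij}S_{jl}S_{li}$. Expanding the minors of Theorem \ref{thm:minors} in \eqref{eq:AB} gives
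\begin{equation}\label{eq:cycles}
A_{ij}=S_{ij}S_{ji},\qquad B_{ijl}=\tri{ijl}+\tri{ilj},\qquad \tri{ijl}\tri{ilj}=A_{ij}A_{jl}A_{il}.
\end{equation}

\begin{proposition}\label{prop:frames}
Every finite $J\subset\cP$ has a frame.
\end{proposition}

\begin{proof}
Suppose that $\beta_a=0$. By Proposition \ref{prop:duality}(a), some $\xi\in\cH_{\{a\}}$ has $x_a(\xi)=1$ and $\loc_p\xi=0$. This class is $\xi_a^\cL$ for every $\cL$. So column $a$ of $S$ is integral, and \eqref{eq:skew} gives
\begin{equation}\label{eq:edge}
u_aS_{ai}=-u_i\,\iota(S_{ia})\qquad(i\in\cP).
\end{equation}
Thus row $a$ is integral too. Also $\loc_p\kappa_{\{a\}}=S_{aa}\loc_pz$ by \eqref{eq:det}, which is (F2) for $a$.

Number the elements of $J$ as $1,\dots,|J|$. By Proposition \ref{prop:primes}(a), we can choose $a$, $b$, $c$ in turn, with $\beta_a=\beta_b=\beta_c=0$ and
\[
S_{aj}=1,\qquad S_{bj}=\gamma^j,\qquad S_{cj}=\gamma-\gamma^{-1}\quad(j\in J),\qquad S_{ba}=S_{ca}=S_{cb}=1 .
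\]
Then (F1) and (F2) hold. If at least two of $i,j,l$ lie in $\{a,b,c\}$, then \eqref{eq:edge} gives $\tri{ilj}=-\iota\tri{ijl}$. Now $\tri{abc}\in\Z_p^\times$, which gives (F3). Next, $\tri{acj}\in\Z_p^\times(\gamma-\gamma^{-1})$, so $\tri{ajc}=\tri{acj}\ne0$, which gives (F4). Finally, $\tri{abj}\in\Z_p^\times\gamma^j$, so the ratios $\tri{abj}/\tri{ajb}=-\gamma^{2j}$ are distinct. This gives (F5) by formula \eqref{eq:w} below, whose proof uses only (F3) and (F4).
\end{proof}

\begin{proposition}\label{prop:recover}
Let $(a,b,c)$ be any frame for $J$. For one of the two roots $r$, there is a diagonal matrix $D$ with entries in $\Lambda^\times$ such that
\[
M_J=DS_JD^{-1},\qquad M_J'=DS_J'D^{-1}.
\]
For the other root, the same holds with the transposes of $S_J$ and $S_J'$.
\end{proposition}

\begin{proof}
Multiplying out shows that $\tri{abi}\tri{ajb}\tri{aij}=A_{ab}A_{ai}A_{aj}\tri{bij}$. Adding the same identity with $i$ and $j$ exchanged, we obtain, for any four distinct indices,
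\begin{equation}\label{eq:tetra}
A_{ab}A_{ai}A_{aj}B_{bij}=\tri{abi}\tri{ajb}\tri{aij}+\tri{abj}\tri{aib}\tri{aji}.
\end{equation}
By (F3) and \eqref{eq:cycles}, one of the roots is $r=\tri{acb}=-\tri{abc}$. By (F4), $\tri{acj}=\tri{ajc}=B_{acj}/2$. So \eqref{eq:tetra}, with $(c,b,j)$ in place of $(b,i,j)$, reads
\[
A_{ac}A_{ab}A_{aj}B_{bcj}=\tfrac12\,rB_{acj}\big(\tri{abj}-\tri{ajb}\big).
\]
Together with $\tri{abj}+\tri{ajb}=B_{abj}$, this gives
\begin{equation}\label{eq:w}
w_j^+=\tri{abj},\qquad w_j^-=\tri{ajb}.
\end{equation}
Now \eqref{eq:tetra} and $B_{aij}=\tri{aij}+\tri{aji}$ are two linear equations for $\tri{aij}$ and $\tri{aji}$. They are independent by (F5). Solving them shows that the right side of \eqref{eq:M} is $\tri{aij}/A_{aj}=S_{ai}S_{ij}S_{aj}^{-1}$. Thus $M_J=DS_JD^{-1}$ with $D=\diag(S_{aj})$.

We next show that $S_{aj}$ and $S_{ja}$ are units for $j\in J$. Let $\xi^\perp_a$ be the class attached to $(\cL^\bullet)^\perp$, and put $s=y_j(\xi_a)$ and $s'=\iota y_j(\xi_a^\perp)$. Then $S_{ja}=s$, and $S_{aj}\in\Z_p^\times s'$ by \eqref{eq:skew}. By (F1), $ss'$ is a unit. Choose $i\notin\{a,j\}$ with $y_i=y_j+x_a$ on $\cH_{\{a,j\}}$. In the same way, $A_{ai}\in\Z_p^\times(s+1)(s'+1)$, so (F1) gives $s+s'\in\Lambda$. Hence $s$ and $s'$ are integral over $\Lambda$. They lie in $\Lambda$ because $\Lambda$ is normal, and so both are units.

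For $M_J'$, let $i\in\{a,b,c\}$. By (F2), $\loc_p\kappa_{\{i\}}$ is a multiple of $\loc_pz$. So \eqref{eq:det} gives $y_i(z)\loc_p\xi_i=0$. Proposition \ref{prop:duality}(b) gives $(\xi_i,z)_p=-u_i\,\iota y_i(z)$, and $(\ \cdot\ ,z)_p$ is injective on an admissible line. Hence $y_i(z)$ and $\loc_p\xi_i$ both vanish. Since $\xi_j^{\cL'}-\xi_j\in Qz$ for all $j$, the matrices $S$ and $S'$ agree in the rows and columns $a,b,c$. So $r$, $w_j^\pm$, $D$ and conditions (F3)--(F5) are the same for both, and the computation above applies to $S'$.

Finally, transposition preserves principal minors and changes the sign of $\tri{acb}$. Repeating the computation with the transposes and $D=\diag(S_{ja})$ treats the other root.
\end{proof}

\section{Conclusion}

It remains to read off the Selmer groups from the arithmetic matrices.

\begin{proposition}\label{prop:poles}
There is a finite $J_0\subset\cP$ with the following property. Let $J\supset J_0$ be finite, let $\cL_1\ne\cL_2$ be admissible lines, and put $U=S^{\cL_1}_J$ and $\Delta=S_J^{\cL_1}-S_J^{\cL_2}$. Then $\Delta$ has rank one, and $v\mapsto\sum v_j\beta_j$ maps $\Lambda^J$ onto $\X_{\cL_1}$, $\X$ and $\X^0$, with respective kernels
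\[
\{v: Uv\in\Lambda^J\},\qquad\{v: Uv\in\Lambda^J,\ \Delta v=0\},\qquad\{v: Uv\in\Lambda^J+\Delta Q^J\}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:primes}(b), choose a finite $J_1$ such that the $\beta_j$ with $j\in J_1$ generate $\X$. The $y_a$ $(a\in\cP)$ span a submodule of the noetherian module $\Hom_\Lambda(\cH_{J_1},\Lambda)$. Choose a finite $J_0\supset J_1$ such that the $y_a$ with $a\in J_0$ already span it.

Let $J\supset J_0$. We claim that
\begin{equation}\label{eq:lattice}
\cH_J=\{\xi\in\cH_J\otimes Q:\ x_J(\xi)\in\Lambda^J,\ y_J(\xi)\in\Lambda^J\}.
\end{equation}
Take $\xi$ in the right side. By Proposition \ref{prop:duality}(a) and the choice of $J_1$, some element of $\cH_J$ has the same $x_j$ as $\xi$ for all $j\in J\setminus J_1$. After subtracting it, we may assume that $\xi\in\cH_{J_1}\otimes Q$. Then every $y_a(\xi)$ is integral, by the choice of $J_0$. Proposition \ref{prop:primes}(c) proves the claim.

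For any subspace $\cL$, Proposition \ref{prop:duality}(a) shows that the surjection $\Lambda^J\to\X_\cL$ has kernel
\[
\{x_J(\xi):\ \xi\in\cH_J,\ \loc_p\xi\in\cL\}.
\]
Every $\xi\in\cH_J\otimes Q$ is uniquely $tz+\sum v_j\xi_j^{\cL_1}$. We then have $x_J(\xi)=v$ and $y_J(\xi)=Uv+t\,y_J(z)$. The condition $\loc_p\xi\in\cL_1$ means $t=0$. With \eqref{eq:lattice}, this gives the first kernel.

Define a linear form $\mu$ by $\sum v_j(\xi_j^{\cL_1}-\xi_j^{\cL_2})=\mu(v)z$, so that $\Delta v=\mu(v)\,y_J(z)$. Since $\cL_1\cap\cL_2=0$, we have $\mu(v)=0$ exactly when $\loc_p\sum v_j\xi_j^{\cL_1}=0$. The vector $y_J(z)$ is nonzero, since otherwise \eqref{eq:lattice} would give $Qz\subset\cH_J$. The form $\mu$ is nonzero, since $\loc_p:\cH_J\to H_p$ is surjective by the choice of $J_1$. So $\Delta$ has kernel $\ker\mu$ and image $Q\,y_J(z)$, and the other two kernels follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:classical}]
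Frames exist by Proposition \ref{prop:frames}. Apply Proposition \ref{prop:poles} to the lines $\cL^\bullet$ and $\cL'$. Conjugating both matrices by a diagonal matrix of units does not change the isomorphism classes of the three quotients. So Proposition \ref{prop:recover} gives the three isomorphisms for one root.

By \eqref{eq:skew}, the transpose of $S^\cL_J$ is conjugate to $-\iota(S_J^{\cL^\perp})$ under $\diag(u_j)$. Proposition \ref{prop:poles} for the lines $(\cL^\bullet)^\perp$ and $(\cL')^\perp$ thus shows that the other root gives $\X_{(\cL^\bullet)^\perp}$, $\X$ and $\X^0$, each twisted by $\iota$.

The module of relations in Theorem \ref{thm:main} has rank $|J|$. It is isomorphic to the kernel of the map $\Lambda^J\oplus\Lambda^J\to Q^J$, $(v,v')\mapsto M_Jv-v'$. Hence it is reflexive, and so it is free, because $\Lambda$ is regular local of dimension two.
\end{proof}

\subsection{Proof of Corollary \ref{cor:presentation}}

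For any finite $J$, let $K_J=\{\xi\in\cH_J:\Col^\bullet(\xi)=0\}$. The map $x_J$ embeds $K_J$ in $\Lambda^J$, and its cokernel is the submodule $\mathcal Y_J\subset\X^\bullet$ generated by the $\beta_j$ with $j\in J$. By Theorem \ref{thm:main}, $\X^\bullet$ is torsion and has no nonzero finite submodule. Therefore $K_J$ is free of rank $|J|$. Let $\mathbf x$ and $\mathbf y$ be the matrices of $x_J$ and $y_J$ in a basis of $K_J$. Then $S_J=\mathbf y\mathbf x^{-1}$, and Theorems \ref{thm:minors} and \ref{thm:IMC} give
\begin{equation}\label{eq:unit}
(\delta_J^\bullet)=(\det\mathbf y)\cdot\Char(\X^\bullet/\mathcal Y_J).
\end{equation}

Suppose that $\delta_J^\bullet$ is a unit. Then $\mathbf y$ is invertible and $\X^\bullet/\mathcal Y_J$ is finite. Choose a finite $J'\supset J$ with $\mathcal Y_{J'}=\X^\bullet$. The map $y_J:K_{J'}\to\Lambda^J$ restricts to an isomorphism on $K_J$, so $K_{J'}/K_J$ is free. The map $x_{J'\setminus J}$ embeds this quotient in $\Lambda^{J'\setminus J}$, with the finite cokernel $\X^\bullet/\mathcal Y_J$. A square matrix over $\Lambda$ with finite cokernel is invertible. Hence $\mathcal Y_J=\X^\bullet$, and $S_J^{-1}=\mathbf x\mathbf y^{-1}$ presents $\X^\bullet$.

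Proposition \ref{prop:recover} now gives the assertions about $M_J^{-1}$. By Jacobi's identity for complementary minors, $I_{|J|-i}(M_J^{-1})=\det(M_J)^{-1}I_i(M_J)$. This gives the Fitting ideals, which are unchanged by transposition.

Finally, assume that $p$ divides no Tamagawa number, and put $V=\Sel(\Q,E[p])$. By Lemma \ref{lem:cheb}(b), choose $J$ such that $(y_{j(k)})_{j\in J}:V\to\F_p^J$ is an isomorphism for all $k$. For a quotient $R$ of $R_k$, let $Z_{R,k}$ be the group of classes in $H^1(G_{J,k},T_R^\vee(1))$ that vanish at the primes dividing $N$ and are orthogonal to $\ker\Col^\bullet$ at $p$.

An element of $Z_{R,k}[\gm]$ comes from a class $t\in H^1(\Q,E[p])$ that satisfies the Kummer condition at every prime dividing $Np$. At $p$, this holds because $\ker\Col^\bullet$ maps onto $E(\Q_p)/p$. At $q\mid N$, it holds because the kernel of the restriction map from $H^1(\Q_q,E[p^\infty])$ to the cyclotomic tower has order the $p$-part of the Tamagawa number \cite[Lemma 3.3 and the discussion after it]{greenberg}. In particular $(\X^\bullet/\gm\X^\bullet)^\vee\subset V$, so $\mathcal Y_J=\X^\bullet$ by the choice of $J$.

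By Poitou--Tate duality, $y_J$ maps $\ker\big(\Col^\bullet:H^1(G_{J,k},T_R)\to R\big)$ onto $R^J$, provided that no nonzero element of $Z_{R,k}$ is orthogonal to the local kernel of $y_{j(k)}$ for every $j\in J$. It suffices to check this on $\gm$-torsion. As $m=0$, the condition on $t$ is that $y_{j(k)}(t)=0$ for all $j$. Reciprocity then gives
\[
\sum_{j\in J}u_j\,x_{j(k)}(t)\,y_{j(k)}(t')=0\qquad\text{for all }t'\in V,
\]
for most $k$. So every $x_{j(k)}(t)$ vanishes. Thus $t\in V$, and hence $t=0$. Passing to the limit, $\mathbf y$ is invertible. By \eqref{eq:unit}, $\delta_J^\bullet$ is a unit. \qed

\begin{thebibliography}{BSTW}

\bibitem[Ba]{bargmann} V. Bargmann, \emph{Note on Wigner's theorem on symmetry operations}, J. Math. Phys. 5 (1964).

\bibitem[BSS]{BSS} D. Burns, R. Sakamoto, T. Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.

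\bibitem[BSTW]{BSTW} A. Burungale, C. Skinner, Y. Tian, X. Wan, \emph{Zeta elements for elliptic curves and applications}, arXiv:2409.01350.

\bibitem[CLW]{CLW} F. Castella, Z. Liu, X. Wan, \emph{Kato's main conjecture for nonordinary modular forms}, arXiv:2608.29470.

\bibitem[CG]{CG} J. Coates, R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996).

\bibitem[FW]{FW} O. Fouquet, X. Wan, \emph{The Iwasawa Main Conjecture for universal families of modular motives}, arXiv:2107.13726.

\bibitem[Gr]{greenberg} R. Greenberg, \emph{Iwasawa theory for elliptic curves}, in Lecture Notes in Math. 1716, Springer, 1999.

\bibitem[Kk]{kataoka} T. Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. 298 (2021).

\bibitem[Ka]{kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

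\bibitem[Ki]{kim} C.-H. Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.

\bibitem[Ko]{kobayashi} S. Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. 152 (2003).

\bibitem[Ku1]{kurihara1} M. Kurihara, \emph{Refined Iwasawa theory for $p$-adic representations and the structure of Selmer groups}, M\"unster J. Math. 7 (2014).

\bibitem[Ku2]{kurihara2} M. Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, in Iwasawa Theory 2012, Springer, 2014.

\bibitem[Lo]{loewy} R. Loewy, \emph{Principal minors and diagonal similarity of matrices}, Linear Algebra Appl. 78 (1986).

\bibitem[MR1]{MR} B. Mazur, K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. 168 (2004).

\bibitem[MR2]{organizing} B. Mazur, K. Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. 198 (2005).

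\bibitem[Po]{pollack} R. Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. 118 (2003).

\bibitem[PR]{PR} R. Pollack, K. Rubin, \emph{The main conjecture for CM elliptic curves at supersingular primes}, Ann. of Math. 159 (2004).

\bibitem[Ri]{ribet} K. Ribet, \emph{On modular representations of $\Gal(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem[Ru]{rubin} K. Rubin, \emph{Euler systems}, Ann. of Math. Studies 147, Princeton, 2000.

\bibitem[Sa]{sakamoto} R. Sakamoto, \emph{$p$-Selmer group and modular symbols}, Doc. Math. 27 (2022).

\bibitem[Se]{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[SU]{SU} C. Skinner, E. Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. 195 (2014).

\bibitem[Sp1]{sprung12} F. Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures}, J. Number Theory 132 (2012).

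\bibitem[Sp2]{sprung16} F. Sprung, \emph{The Iwasawa Main Conjecture for elliptic curves at odd supersingular primes}, arXiv:1610.10017.

\bibitem[Sw]{sweeting} N. Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

\bibitem[Wa]{wan} X. Wan, \emph{Iwasawa main conjecture for supersingular elliptic curves and BSD conjecture}, arXiv:1411.6352.

\end{thebibliography}

\end{document}
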